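\documentclass[11pt]{article}

\title{The Exact Strength of the Double Kruskal Theorem\\ at Every Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\qed}{\hfill {\bf QED}}
\newcommand{\blankline}{\vspace{4 mm}}
\newcommand{\halfblankline}{\vspace{2 mm}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\thet}{\vartheta}
\newcommand{\sfT}{{\sf T}}
\newcommand{\bfP}{{\bf P}}
\newcommand{\bfG}{{\bf G}}
\newcommand{\RCA}{{\bf RCA}_0}
\newcommand{\ACA}{{\bf ACA}_0}
\newcommand{\ID}{{\bf ID}}

\begin{document}
\maketitle

\noindent
{\small
{\bf Abstract.}
Carlson's Double Kruskal Theorem for double trees of height at most $n+1$ is shown to be equivalent over $\RCA$ to the well-foundedness of the ordinal of $\ID_n$. That ordinal is also the maximal order type. This proves the converses which Carlson expected. The results extend to pure patterns of order 2. We also determine, at every height, the maximal order type and the strength of double trees under inf preserving embeddings.
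}

\blankline

Carlson [\ref{rca16}] proved two well quasiordering theorems for pairs of trees on a common set, and he investigated their strength in [\ref{rca17}]. Here we calibrate both theorems exactly, one height at a time.

A {\bf double tree} is a finite structure $(X,\leq_1,\leq_2)$ in which
\begin{itemize}
\item $\leq_1$ and $\leq_2$ are rooted tree orderings, and $\leq_2$ is contained in $\leq_1$;
\item $x\leq_2 y$ holds whenever $x\leq_1 y\leq_1 z$ and $x\leq_2 z$.
\end{itemize}
Its {\bf height} is one less than the size of a longest $\leq_2$-chain. An {\bf ordered} double tree also carries a linear ordering $\leq_0$ which extends $\leq_1$ and makes every set $\{y : x\leq_1 y\}$ an interval. Deleting the roots of the ordered double trees gives the pure patterns of order 2 (see [\ref{rwi18}]).

A {\bf covering} is an injection which preserves each of the relations. An {\bf inf preserving embedding} is a covering which also reflects the relations and preserves infima for $\leq_1$ and $\leq_2$. We write $DTC(m)$ and $DTE(m)$ for the double trees of height at most $m$ under coverings and under inf preserving embeddings respectively. Without a bound on the height, the first of these is $DTC$. A superscript $<$ indicates the ordered version.

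The {\bf maximal order type} of a wqo is the rank of its tree of finite bad sequences. Equivalently, it is the largest order type of a linear extension ([\ref{rdj}], [\ref{rkt}]). As in [\ref{rca17}], $WQO({\cal Q})$ says that $\cal Q$ has no infinite bad sequence, and $PRWQO({\cal Q})$ says that it has no primitive recursive one. $WO$ and $PRWO$ are the same statements for linear orderings. $LWQO({\cal Q})$ says that for each $c$ there is a bound on the lengths of bad sequences whose $i$th member has size at most $c(i+1)$. Put
$$\kappa_0=\varepsilon_0,\qquad \kappa_n=\psi_0\varepsilon_{\Omega_n+1}\quad(1\leq n<\omega),\qquad \kappa_\omega=\psi_0\Omega_\omega .$$

The main theorem of [\ref{rca17}] identifies $WQO(DTC)$, over $\ACA$, with uniform $\Pi^1_1$ reflection for $\Pi^1_1-{\bf CA}_0$. Wilken [\ref{rwi18}] obtained the corresponding independence result for pure patterns. At a fixed height, [\ref{rca17}] gives only lower bounds. It shows that $WQO(DTC(n+1))$ implies $WO(\kappa_n)$, and that each of $PRWQO(DTC(n+1))$ and $LWQO(DTC(n+1))$ implies uniform $\Pi^0_2$ reflection for $\ID_n$. The converses of the last two implications are stated there as an expectation. We prove all three converses.

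\blankline

\noindent{\bf Theorem A.} For every $n<\omega$, both $DTC(n+1)$ and $DTC^<(n+1)$ have maximal order type $\kappa_n$. Provably in $\RCA$ and uniformly in $n$,
$$WQO(DTC(n+1))\ \Longleftrightarrow\ WQO(DTC^<(n+1))\ \Longleftrightarrow\ WO(\kappa_n).$$
The same holds for $DTC$, $DTC^<$ and $\kappa_\omega$.

\blankline

The second theorem uses the $\thet$-notations of Section \ref{sord}.

\blankline

\noindent{\bf Theorem B.} Given $n<\omega$, put
$$\nu_{n+1}=\Omega_{n+1},\qquad \nu_i=\thet_i(\nu_{i+1}^{\,\omega})\quad (0\leq i\leq n).$$
Both $DTE(n+1)$ and $DTE^<(n+1)$ have maximal order type $\nu_0^{\,\omega}$. Provably in $\RCA$ and uniformly in $n$, each of them is wqo iff $WO(\nu_0^{\,\omega})$. Moreover, $\kappa_n<\nu_0^{\,\omega}<\kappa_{n+1}$.

\blankline

The reflection principles are treated in Section \ref{sapp}. There we also show that the Double Kruskal Theorem has no analogue for three trees.

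Our upper bounds come from reifications, a technique used by Sch\"utte and Simpson [\ref{rss}]. Hasegawa [\ref{rha}] applied it to algebras with a least fixed point operator, within the Bachmann hierarchy. The principle that a fixed point should be measured by an application of $\thet$ is due to Weiermann. The closest result in that direction is by Van der Meeren, Rathjen and Weiermann [\ref{rvrw}], who found a subordering of Friedman's gap ordering with maximal order type $\kappa_1$. Freund [\ref{rfr}] described the gap ordering by nested fixed points, and Uftring [\ref{ruf}] computed maximal order types for sequences with gap condition. For $n=0$, the ordinal $\nu_0$ is the small Veblen ordinal, which is the ordinal of Kruskal's Theorem [\ref{rrw}].

We extend the method to nested fixed points. The key to Theorem A is that omitting a single double tree under coverings saves one level of nesting (Theorem \ref{tcov}). The lower bound in Theorem A is Carlson's, and we quote it. The lower bound in Theorem B is proved in Section \ref{slow}.

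All constructions in the first five sections are primitive recursive, uniformly in $n$. The proofs there need only $\Pi^0_1$ induction, so they are available in $\RCA$.

\section{Ordinal Notations}
\label{sord}

We use Buchholz's system $(OT,\prec)$ from [\ref{rbu}], which is reviewed in Section 1 of [\ref{rca17}]. Its terms are $0$, principal terms $D_ua$, and weakly decreasing sums of principal terms. They are compared lexicographically. The order $ord(a)$ is the subscript of the first $D$ in $a$, and $ord(0)=0$. The set $G_ua$ consists of all $b$ such that some $D_vb$ with $v\geq u$ occurs in $a$ outside the scope of every $D_w$ with $w<u$. For $a\in OT$, we have $D_ua\in OT$ iff $G_ua\prec a$. For $n\leq\omega$, $\kappa_n$ is represented by the predecessors of $D_0D_{1+n}0$. Addition on $OT$ is the usual addition of normal forms.

It is easier to compute with $\thet$-functions. The next system is that of [\ref{rrw}], iterated stepwise in the manner of [\ref{rwi07}].

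\begin{dfn}
The set $\Theta$, its ordering and the sets $K_u\alpha$ are generated simultaneously.
\begin{enumerate}
\item The {\bf critical} terms of order $u<\omega$ are $\Omega_u$ (if $u\geq1$) and the terms $\thet_u\alpha$ with $\alpha<\Omega_{u+2}$.
\item The other terms are the Cantor normal forms $\omega^{\alpha_1}+\cdots+\omega^{\alpha_m}$ with $m\geq0$. They are compared as usual, with $\omega^\gamma$ identified with $\gamma$ when $\gamma$ is critical.
\item $K_u(\omega^{\alpha_1}+\cdots+\omega^{\alpha_m})=\bigcup_kK_u\alpha_k$ and $K_u\Omega_v=\emptyset$. The set $K_u\thet_v\alpha$ is $\emptyset$, $\{\thet_v\alpha\}$ or $K_u\alpha$ according as $v<u$, $v=u$ or $v>u$.
\item Critical terms of different orders are compared by their orders. We have $\Omega_u<\thet_u\alpha$. Finally, $\thet_u\alpha<\thet_u\beta$ iff either
$$\alpha<\beta\ \mbox{ and }\ K_u\alpha<\thet_u\beta,$$
or $\thet_u\alpha\leq\gamma$ for some $\gamma\in K_u\beta$.
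\end{enumerate}
Let $\Theta_n$ be the set of terms in which $\Omega_u$ occurs only for $u\leq n$ and $\thet_u$ only for $u<n$.
\end{dfn}

Put $\Omega_0=0$, and say $\alpha$ has order $u$ if $\Omega_u\leq\alpha<\Omega_{u+1}$. A term of order 0 also stands for the ordering of its predecessors. Natural sum is written $\oplus$. The following facts are used without comment.
\begin{itemize}
\item $K_u\alpha<\thet_u\alpha$.
\item If $\alpha<\Omega_u$ then $K_u\alpha=\emptyset$.
\item If $\alpha<\Omega_{u+1}$ then $K_u\alpha\leq\alpha$, and $\alpha<\thet_u\beta$ iff $K_u\alpha<\thet_u\beta$.
\end{itemize}
An easy induction shows that distinct terms are comparable. The next lemma therefore confirms that $\Theta$ is linearly ordered.

\begin{lem}
\label{ltrans}
There is a strictly increasing map $\alpha\mapsto\overline\alpha$ from $\Theta$ into $OT$ such that $\overline\alpha\prec D_0D_{n+1}0$ for every $\alpha\in\Theta_n$ of order 0.
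\end{lem}
{\bf Proof.}
For $a\in OT$, let $k_ua$ be the set of subterms $D_uc$ of $a$ which lie outside the scope of every $D_v$ with $v\leq u$. Then
\begin{equation}
\label{eG}
G_ua=G_{u+1}a\ \cup\bigcup_{D_uc\,\in\, k_ua}(\{c\}\cup G_uc).
\end{equation}
Put $g_u(a)=\max(G_ua\cup\{0\})$ and $C_u(a)=D_u(g_u(a)+a)$. Since $G_ug_u(a)\subseteq G_ua$, we have $C_u(a)\in OT$. Also $k_ua\prec C_u(a)$, and $k_jC_u(a)=k_ja$ for $j<u$.

If $a\neq0$ has order $u$, its first summand is $D_ug_u(a)$. Hence $g_u$ is weakly increasing on terms of order at most $u$. It follows that $E(a)=C_{ord(a)}(a)$ is strictly increasing in $a$. The term $E(a)$ is principal, has the same order as $a$, and exceeds $a$.

For $ord(a)\leq u+1$, put
$$\hat a=E(D_{u+1}0+a),\qquad \theta_u(a)=C_u(\hat a).$$
Then $\hat a$ is principal of order $u+1$, and $k_j\hat a=k_ja$ for $j\leq u$. We claim:
\begin{itemize}
\item[(a)] $D_u0\prec\theta_u(a)$ and $k_ua\prec\theta_u(a)$.
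\item[(b)] If $c\prec\theta_u(b)$ then $E(c)\prec\theta_u(b)$.
\item[(c)] If $a\prec b$ and $k_ua\prec\theta_u(b)$ then $\theta_u(a)\prec\theta_u(b)$.
\end{itemize}
Part (a) is clear. Write $p=g_u(\hat b)+\hat b$, so that $\theta_u(b)=D_up$. Since $\hat b$ is principal, $x\prec p$ and $y\prec\hat b$ imply $x+y\prec p$.

For (b), we may assume that $ord(c)=u$. Then $g_u(c)\prec p$ and $c\prec\hat b$, as required. For (c), the elements of $G_{u+1}\hat a$ are at most $g_{u+1}(\hat b)$, which is at most $g_u(\hat b)$. The other elements of $G_u\hat a$ are below $p$ by (\ref{eG}). So $g_u(\hat a)\prec p$ and $\hat a\prec\hat b$, as required.

Define $\overline{\Omega_u}=D_u0$ and $\overline{\thet_u\alpha}=\theta_u(\overline\alpha)$. For $\alpha$ not critical, define $\overline{\omega^\alpha}=E(\overline\alpha)$. Translate sums summand by summand. We show by induction on the lengths of the terms that the values lie in $OT$, that the map is strictly increasing, and that
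\begin{equation}
\label{eK}
k_u\overline\alpha\prec\theta_u(b)\ \Longleftrightarrow\ \overline\gamma\prec\theta_u(b)\mbox{ for all }\gamma\in K_u\alpha .
\end{equation}
In (\ref{eK}), the case $\Omega_u$ follows from (a). A power $\omega^\delta$ of order at most $u$ is handled by (b) and $c\prec E(c)$. The other cases follow from the equations for $k_j$.

Two powers of $\omega$ are compared correctly because $E$ is increasing. A power and a critical term are compared correctly by (b), $c\prec E(c)$ and $ord(E(c))=ord(c)$. If $\thet_u\alpha<\thet_u\beta$ by the first alternative in the definition, use (\ref{eK}) and (c). For the second alternative, use (\ref{eK}) and (a).

Finally, the translation of a term in $\Theta_n$ contains no $D_v$ with $v>n$.
\qed

\section{Labelled Forests}
\label{sfor}

Fix $n<\omega$. From now on a {\bf forest} is a finite sequence of trees, and a {\bf tree} has the form $u[f]$, where $u\leq n$ is the label of the root and $f$ is a forest. A tree or forest is {\bf graded} if the label of a child never exceeds that of its parent by more than 1. Let ${\cal T}_i$ be the set of graded trees with root label at most $i$.

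A forest $f$ determines an ordered double tree $\bfP(f)$. Adjoin a root with label $-1$. Let $\leq_1$ be the tree ordering and $\leq_0$ the preorder traversal. Put $x\leq_2y$ iff $x\leq_1y$ and every $z$ with $x<_1z\leq_1y$ has a larger label than $x$.

We consider three steps, each of which may be applied anywhere in a forest. Here $t$ is a tree with root label at most $u$.
\begin{itemize}
\item[(I)] Insert a new leaf.
\item[(II)] Replace $t$ by $u[t]$.
\item[(III)] Replace $u[f]\,t$ by $u[f\,t]$.
\end{itemize}
Write $f\leq_eg$ if $g$ can be reached from $f$ by steps (I) and (II). Write $f\leq_cg$ if it can be reached using all three.

\begin{lem}
\label{lfor}
\
\begin{enumerate}
\item Up to isomorphism, the ordered double trees of height at most $n+1$ are the $\bfP(f)$ with $f$ a sequence of elements of ${\cal T}_0$. In such a $\bfP(f)$, a node with label $j$ has exactly $j+1$ strict $\leq_2$-predecessors.
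\item If $f\leq_cg$, there is a covering of $\bfP(f)$ into $\bfP(g)$.
\item If $f\leq_eg$, there is an inf preserving embedding of $\bfP(f)$ into $\bfP(g)$.
\end{enumerate}
\end{lem}
{\bf Proof.}
Suppose $f$ is a sequence from ${\cal T}_0$. Labels rise by at most 1 along the path to a node $y$ with label $j$. So for $-1\leq i<j$, the last node on this path with label at most $i$ has label $i$. These nodes are the strict $\leq_2$-predecessors of $y$.

Conversely, take an ordered double tree, and label each node by its number of strict $\leq_2$-predecessors minus 1. If $z$ is a $\leq_1$-child of $p$, then $\{x:x<_2z\}$ is an initial segment of $\{x:x\leq_2p\}$. Hence the labelling is graded, and $x\leq_2p$ implies $x<_2z$ exactly when $z$ has a larger label than $x$. By induction along paths, $\leq_2$ is the relation defined from the labels.

Every step preserves $\leq_0$ and $\leq_1$. In (II) and (III), a path between old nodes can only gain a node labelled $u$. In that case it already contains the root of $t$, whose label is at most $u$. So $\leq_2$ is preserved. In (I) and (II), the relations on the old nodes do not change at all. The new node has at most one child and no strict $\leq_2$-successor, so it is not an infimum of old nodes.
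\qed

\blankline

Call a node {\bf visible} if none of its predecessors has a smaller label. The {\bf $j$-exits} of a tree $t$ are the subtrees at those nodes which are minimal among the nodes with label less than $j$. In particular, if its root label is less than $j$, then $t$ is its own only $j$-exit. Two observations will be used often.
\begin{itemize}
\item The subtree at a visible node of $t$, and so each exit of $t$, is $\leq_et$.
\item If all roots of $g$ have labels at most $u$, then $u[f]\,g\leq_cu[f\,g]$ and $g\leq_cu[g]$.
\end{itemize}

We need two monoids, each with a quasiordering and some unary operations.

The monoid $M_e$ consists of the forests under concatenation. It carries $\leq_e$ and the operations $N_u(f)=u[f]$.

The monoid $M_c$ consists of the {\bf contexts}, that is, forests with one additional leaf $\Box$. The product $kl$ is obtained by substituting $l$ for $\Box$ in $k$. Its quasiordering is generated by (I)--(III), where $\Box$ counts as a leaf labelled $n$ which may not be given children. Let $k^\circ$ be the forest obtained by deleting $\Box$. We identify a forest $f$ with the context $f\,\Box$. The operations are
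$$Z(k)=k^\circ,\qquad N_u(k)=u[k^\circ],\qquad R(k)=n[\Box\,k^\circ].$$
A step with $t=\Box$ remains a sequence of steps when $\Box$ is replaced or deleted, by the second observation above. So the product and the operations are monotone. On forests, the product is concatenation and the quasiordering is $\leq_c$.

In both monoids, $|a|$ is the number of nodes of $a$ other than $\Box$.

\section{Types and Residuals}
\label{styp}

Let $(M,\leq)$ be either monoid, with identity $e$. We say that $s$ {\bf avoids} $a$ if $a\not\leq s$. We now describe subsets of $M$ by expressions, in such a way that avoiding an element lowers an ordinal attached to the expression.

\begin{dfn}
{\bf Types} $A$, their {\bf levels} and the terms $o(A)\in\Theta$ are defined as follows.
\begin{enumerate}
\item For $i\geq1$, the variable $Y_i$ is a type of level $i$, and $o(Y_i)=\Omega_i$.
\item A sum $A=A_1+\cdots+A_m$ of types is a type, and $o(A)=o(A_1)\oplus\cdots\oplus o(A_m)$.
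\item If $\varphi$ is an operation of $M$ and $B$ is a type, then $\varphi(B)$ is a type, and $o(\varphi(B))=o(B)$.
\item A {\bf factor} is either a type $B$, with weight $o(B)$, or an expression $B^*$ for a type $B$, with weight $\omega^{o(B)+1}$. A product $A=H_1\cdots H_m$ of factors with weights $w_1,\ldots,w_m$ is a type, and $o(A)=\omega^{w_1\oplus\cdots\oplus w_m}$.
\item If $B$ has level at most $k+1$, then $A=\mu Y_{k+1}.B$ is a type of level $k$, and $o(A)=\thet_ko(B)$.
\end{enumerate}
In clauses 2--4, the level is the largest level of a constituent, or 0 if there is none.
\end{dfn}

We write $Y_0$ for the empty sum and $1$ for the empty product. Used as a type, $B^*$ means the product with that single factor. A type of level $i$ has $o(A)<\Omega_{i+1}$. In clauses 2--4, $K_jo(A)$ is the union of the corresponding sets for the constituents.

An {\bf environment} is a tuple $\rho=(X_1,\ldots,X_i)$ of finite subsets of $M$. For $A$ of level at most $i$ we define $\sem A_\rho\subseteq M$. The variable $Y_j$ denotes $X_j$. Sums denote unions, and operations and products act elementwise. The factor $B^*$ denotes the set of products $b_1\cdots b_r$ with $r\geq0$, $b_l\in\sem B_\rho$ and $e\leq b_l$. For $A=\mu Y_{k+1}.B$, we use recursion on $|s|$:
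$$s\in\sem A_\rho\ \Longleftrightarrow\ s\in\sem B_{(X_1,\ldots,X_k,A_\rho(s))},$$
where
$$A_\rho(s)=\{x\in\sem A_\rho\,:\,x\leq s\mbox{ and }|x|<|s|\}.$$
The set $\sem A_\rho$ is monotone in $\rho$. It depends only on those $X_j$ for which $j$ is at most the level of $A$.

A {\bf guide} is a tuple $\Gamma=(\Gamma_1,\ldots,\Gamma_i)$, where $\Gamma_j$ maps a finite subset of $M$ to types of level less than $j$. The domains form an environment $dom(\Gamma)$. The environment $\rho$ {\bf obeys} $\Gamma$ if, for all $j$ and all $x$ in the domain of $\Gamma_j$, every element of $X_j$ which avoids $x$ lies in $\sem{\Gamma_j(x)}_\rho$.

\begin{lem}
\label{lres}
Assume $\Gamma$ is a guide of length $i$, $A$ has level at most $i$, and $a\in\sem A_{dom(\Gamma)}$. We can compute a type $A'=A[a,\Gamma]$, the {\bf residual}, with the following properties. Its level is at most that of $A$, and its variables occur in $A$ or in values of $\Gamma$. Moreover:
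\begin{enumerate}
\item If $\rho$ obeys $\Gamma$ and $s\in\sem A_\rho$ avoids $a$, then $s\in\sem{A'}_\rho$.
\item $o(A')<o(A)$.
\item Let $\tau=\thet_j\beta$. If $K_jo(A)<\tau$, and $K_jo(C)<\tau$ for every value $C$ of $\Gamma$, then $K_jo(A')<\tau$.
\end{enumerate}
\end{lem}
{\bf Proof.}
We use induction on $|a|$ plus the length of $A$, for all $\Gamma$ at once. Whenever there is a choice, we take the first possibility in a fixed enumeration. We omit $\Gamma$ when it does not change. In Cases 1--3, part 3 is immediate from the induction hypothesis and the construction.

\halfblankline

{\bf Case 1.} $A=Y_j$.

Put $A'=\Gamma_j(a)$. Part 1 is the definition of obeying. Part 2 holds because $A'$ has level less than $j$.

\halfblankline

{\bf Case 2.} $A$ is a sum, or $A=\varphi(B)$.

In a sum, replace one summand $B$ which contains $a$ by $B[a]$. For $A=\varphi(B)$, write $a=\varphi(b)$ with $b$ in $B$, and put $A'=\varphi(B[b])$. Parts 1 and 2 are immediate, since $\varphi$ is monotone.

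\halfblankline

{\bf Case 3.} $A=H_1\cdots H_m$.

Write $a=a_1\cdots a_m$ with $a_k$ in $H_k$. Let $A'$ be the sum, over $k$, of the products obtained by replacing $H_k$ as follows. An unstarred $H_k$ is replaced by $H_k[a_k]$. If $H_k=B^*$, write $a_k=b_1\cdots b_r$ with each $b_l$ in $B$. For $r\geq1$, replace $H_k$ by the string of factors
\begin{equation}
\label{estar}
B[b_1]^*\,(1+B)\,B[b_2]^*\,(1+B)\cdots(1+B)\,B[b_r]^* .
\end{equation}
For $r=0$, omit this summand.

If $s=s_1\cdots s_m$ avoids $a$, then some $s_k$ avoids $a_k$. For unstarred $H_k$, part 1 follows at once. Otherwise $s_k$ is a product of elements $y\geq e$ of $\sem B_\rho$. Going from left to right, match $b_1,b_2,\ldots$ greedily with such elements above them. The matching cannot be completed, since that would give $a_k\leq s_k$. In particular $r\geq1$. The elements skipped during the search for $b_l$ avoid $b_l$. Hence $s_k$ lies in the product (\ref{estar}).

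Each factor in (\ref{estar}) has weight less than $\omega^{o(B)+1}$, and therefore so does the natural sum of these weights. So every summand of $A'$ has ordinal less than $o(A)$. Part 2 follows because $o(A)$ is a power of $\omega$.

\halfblankline

{\bf Case 4.} $A=\mu Y_{k+1}.B$.

For $x\in A_{dom(\Gamma)}(a)$, put $\Delta(x)=A[x]$. This is defined because $|x|<|a|$. Let $\Gamma^+=(\Gamma_1,\ldots,\Gamma_k,\Delta)$. Then $a\in\sem B_{dom(\Gamma^+)}$. Put
$$B'=B[a,\Gamma^+],\qquad A'=\mu Y_{k+1}.B' .$$

We prove part 1 by a side induction on $|s|$. By part 1 for the types $\Delta(x)$, the environment $\rho^+=(X_1,\ldots,X_k,A_\rho(s))$ obeys $\Gamma^+$. So $s\in\sem{B'}_{\rho^+}$. Each element of $A_\rho(s)$ is $\leq s$ and thus avoids $a$. By the side induction, $A_\rho(s)\subseteq A'_\rho(s)$. Monotonicity gives $s\in\sem{A'}_\rho$.

For part 2, let $\tau=o(A)=\thet_ko(B)$. Then $K_ko(B)<\tau$. For values $C$ of $\Gamma_1,\ldots,\Gamma_k$, we have $K_ko(C)=\emptyset$. Also $K_ko(\Delta(x))\leq o(\Delta(x))<\tau$ by the induction hypothesis. Parts 2 and 3 for $B$ now give $o(B')<o(B)$ and $K_ko(B')<\tau$. Hence $o(A')=\thet_ko(B')<\tau$.

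Part 3 is vacuous for $j>k$, and it follows from part 2 for $j=k$. For $j<k$, we have $K_jo(A)=K_jo(B)$ and $K_jo(A')=K_jo(B')$. Apply part 3 first to the residuals $\Delta(x)$ and then to $B'$.
\qed

\blankline

In the definitions of $\sem A_\rho$ and $A[a,\Gamma]$, the tree of recursive calls has depth and branching bounded in terms of $n$, the type and the size of the element. So both definitions are primitive recursive.

\begin{cor}
\label{cres}
Assume $A$ has level 0. To each finite bad sequence $\sigma$ in $\sem A$ we can assign a type $A_\sigma$ of level 0, using only variables of $A$. The empty sequence receives $A$, and $o(A_\sigma)$ decreases strictly whenever $\sigma$ is extended.
\end{cor}
{\bf Proof.}
Put $A_{\sigma a}=A_\sigma[a]$, using the empty guide. By part 1 of the lemma and induction, $\sem{A_\sigma}$ contains all elements of $\sem A$ which avoid every member of $\sigma$. So the definition applies, and part 2 gives the decrease.
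\qed

\section{Reducing Double Trees to Types}
\label{sred}

For $1\leq m\leq n+1$ and $B$ of level less than $m$, define
$$F_{n+1}(B)=B,\qquad F_m(B)=\mu Y_m.\bigl(B+N_m(F_{m+1}(Y_m)^*)\bigr)\quad(m\leq n).$$
This type has level less than $m$. Apart from those of $B$, its variables are among $Y_m,\ldots,Y_n$.

\begin{lem}
\label{lF}
In either monoid, if $t\in{\cal T}_m$ and all $m$-exits of $t$ lie in $\sem B_\rho$, then $t\in\sem{F_m(B)}_\rho$.
\end{lem}
{\bf Proof.}
We use downward induction on $m$, with a side induction on $|t|$. If the root label of $t$ is less than $m$, then $t\in\sem B_\rho$ and we are done.

Otherwise $t=m[t_1\cdots t_r]$ with $t_k\in{\cal T}_{m+1}$. Let $s$ be an $(m+1)$-exit of some $t_k$. Then $s\in{\cal T}_m$, its root is visible in $t$, and its $m$-exits are $m$-exits of $t$. So $s\in F_m(B)_\rho(t)$ by the side induction. By the main induction, each $t_k$ lies in $F_{m+1}(Y_m)$ when $Y_m$ denotes $F_m(B)_\rho(t)$. The conclusion follows.
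\qed

\blankline

We treat coverings first, working in $M_c$.

\begin{dfn}
The sets ${\cal C}_i$ of {\bf combs} with root label $i$ are generated as follows.
\begin{enumerate}
\item If $i<n$ and $c\in{\cal C}_{i+1}$, then $i[c]\in{\cal C}_i$.
\item $n[\,]\in{\cal C}_n$.
\item If $c\in{\cal C}_n$, then $n[c]\in{\cal C}_n$. If also $d\in{\cal C}_j$ with $j<n$, then $n[d\,c]\in{\cal C}_n$.
\end{enumerate}
\end{dfn}

\begin{lem}
\label{lcomb}
Every graded forest is $\leq_c$ some element of ${\cal C}_n$. Every graded tree with root label $i$ is $\leq_c$ some element of ${\cal C}_i$.
\end{lem}
{\bf Proof.}
We use induction on the number of nodes. Consider first a tree $i[f]$ with $i<n$. Choose $c\in{\cal C}_n$ with $f\leq_cc$. The roots of $f$ have labels at most $i+1$, so
$$i[f]\ \leq_c\ i[(i+1)[\cdots(n-1)[f]\cdots]]\ \leq_c\ i[(i+1)[\cdots(n-1)[c]\cdots]]\in{\cal C}_i .$$
Now consider forests, which include the trees with root label $n$. The empty forest is below $n[\,]$. For a forest $n[f]\,g$, choose $c\in{\cal C}_n$ above $f\,g$. Then $n[f]\,g\leq_cn[f\,g]\leq_cn[c]$. For a forest $t\,g$ where $t$ has root label $j<n$, choose $d\in{\cal C}_j$ above $t$ and $c\in{\cal C}_n$ above $g$. Then $t\,g\leq_cn[d\,c]$.
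\qed

\blankline

Say that $\rho=(X_1,\ldots,X_k)$ {\bf carries} $t$ if, for $1\leq j\leq k$, all $j$-exits of $t$ lie in $X_j$. In that case $\rho$ also carries the subtree at any node whose predecessors all have labels at least $k$.

\begin{lem}
\label{lavoid}
Assume $c\in{\cal C}_i$ and $i\leq k\leq n$. There is a type $A_k(c)$ of level at most $k$, with variables among $Y_1,\ldots,Y_n$, which has the following property. If $t\in{\cal T}_k$ avoids $c$ and $\rho=(X_1,\ldots,X_k)$ carries $t$, then $t\in\sem{A_k(c)}_\rho$.
\end{lem}
{\bf Proof.}
We use induction on $|c|$, and then on $k$.

\halfblankline

{\bf Case 1.} $k>i$.

Put $A_k(c)=F_k(A_{k-1}(c))$. Each $k$-exit of $t$ is in ${\cal T}_{k-1}$ and is carried by $\rho$. It avoids $c$, because it is $\leq_ct$. Now use the induction hypothesis and Lemma \ref{lF}.

\halfblankline

{\bf Case 2.} $k=i<n$ and $c=i[c']$.

Put $A=A_i(c)=\mu Y_{i+1}.\bigl(Y_i+N_i(A_{i+1}(c')^*)\bigr)$. We argue by induction on $|t|$. If the root label of $t$ is less than $i$, then $t\in X_i$.

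Otherwise $t=i[t_1\cdots t_r]$, and each $t_p$ avoids $c'$. An $(i+1)$-exit of $t_p$ lies in ${\cal T}_i$, is carried by $\rho$ and is $\leq_ct$. So it avoids $c$, and by induction it belongs to $A_\rho(t)$. Thus $(X_1,\ldots,X_i,A_\rho(t))$ carries $t_p$, and $t_p$ lies in $A_{i+1}(c')$ in this environment. Hence $t\in\sem A_\rho$.

\halfblankline

{\bf Case 3.} $k=i=n$.

If the root label of $t$ is less than $n$, then $t\in X_n$. So we can take
$$A_n(n[\,])=Y_n,\qquad A_n(n[c'])=Y_n+N_n(A_n(c')^*).$$
It remains to treat $c=n[d\,c']$. With $B=A_n(d)$ and $C=A_n(c')$, put
$$A_n(c)=Z\Bigl(\bigl(R(C^*)\,B^*\bigr)^*\ \bigl(Y_n+N_n(B^*)\bigr)\Bigr).$$
If $t$ has root label less than $n$, or if all its immediate subtrees avoid $d$, then $t$ lies in $Y_n+N_n(B^*)$.

Otherwise write $t=n[f\,t'\,g]$, where $t'$ is the first immediate subtree with $d\leq_ct'$. The trees of $f$ avoid $d$. The trees of $g$ avoid $c'$, since $t$ avoids $c$. So the context $n[f\,\Box\,g]=R(g)f$ lies in $R(C^*)B^*$, and it is $\geq\Box$. The tree $t'$ is carried by $\rho$, and it avoids $c$ because $t'\leq_ct$. Repeat the argument with $t'$.

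After finitely many rounds we have $t=Z(l_1\cdots l_m\,b)$. Here each $l_p\geq\Box$ lies in $R(C^*)B^*$, and $b$ lies in $Y_n+N_n(B^*)$.
\qed

\blankline

The point of the lemma is that $Y_{n+1}$ is never used.

\begin{thm}
\label{tcov}
Given a sequence $f$ of elements of ${\cal T}_0$, we can compute a type $A$ of level 0 with variables among $Y_1,\ldots,Y_n$ such that, in $M_c$, the set $\sem A$ contains every sequence from ${\cal T}_0$ which avoids $f$.
\end{thm}
{\bf Proof.}
By Lemma \ref{lcomb}, there is $c\in{\cal C}_0$ with $f\leq_c0[f]\leq_cc$. If $g$ avoids $f$, then every tree of $g$ avoids $c$. Take $A=A_0(c)^*$.
\qed

\blankline

We turn to embeddings and work in $M_e$. Let $\nu_0,\ldots,\nu_{n+1}$ be as in Theorem B. Note that $K_j\nu_i=\emptyset$ for $j<i$.

Put $\bfG_{n+1}=Y_{n+1}$. For $1\leq i\leq n$, add a new atomic type $\bfG_i$ of level $i$. It has the same meaning and the same length as
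$$\mu Y_{i+1}.\bigl(Y_i+N_i(\bfG_{i+1}^*)\bigr),$$
but we set $o(\bfG_i)=\nu_i$. This is smaller than the value given by the general rule, so Lemma \ref{lres} must be checked again. Finally, let $\bfG_0$ be the ordinary type $\mu Y_1.N_0(\bfG_1^*)$.

The induction in Lemma \ref{lF} shows that $\bfG_i$ contains each $t\in{\cal T}_i$ whose $i$-exits lie in $X_i$, and that $\bfG_0$ contains ${\cal T}_0$. Since $\omega^{\omega^{\nu+1}}=\nu^\omega$ for critical $\nu$, we obtain
\begin{equation}
\label{eGzero}
o(\bfG_0^*)=\nu_0^{\,\omega},\quad\mbox{ and $\sem{\bfG_0^*}$ contains all sequences from ${\cal T}_0$.}
\end{equation}

For $1\leq m\leq n$, call $\bfG_m$ {\bf exposed} in $A$ if it occurs in $A$ outside the scope of every $\mu Y_k$ with $k\leq m$. Atoms are not unfolded for this purpose.

\begin{lem}
\label{latom}
Lemma \ref{lres} holds for types with these atoms, provided that part 3 has the additional hypothesis
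$$\beta\geq\nu_{j+1}\ \mbox{ if $\bfG_{j+1}$ is exposed in $A$.}$$
Hence Corollary \ref{cres} holds for such types. In both statements, the variables $Y_1,\ldots,Y_{n+1}$ may appear in the residuals.
\end{lem}
{\bf Proof.}
The new hypothesis passes to the constituents in Cases 2 and 3. It also passes to $B$ in Case 4 when $j<k$. The only other use of part 3 is in the proof of part 2 in Case 4, where $j=k$ and $\beta=o(B)$.

To justify that use, we show by induction on $B$: if $\bfG_m$ is exposed in $B$, then some element of $K_mo(B)$ is at least $\nu_m$. This is clear for $\bfG_m$ itself. It is preserved by sums, operations, products and $\mu Y_l$ with $l>m+1$. It is preserved by $\mu Y_{m+1}$ because $K_m\alpha<\thet_m\alpha$. In Case 4, $B$ has level at most $k+1$. So $o(B)\geq\nu_{k+1}$ whenever $\bfG_{k+1}$ is exposed in $B$.

It remains to treat $A=\bfG_i$ with $1\leq i\leq n$. Form $\Delta$ and $\Gamma^+$ as in Case 4, with $k=i$. The proof of part 1 given there applies to the unfolded type in both of the following cases.

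\halfblankline

{\bf Case 5.} $a$ is not in the domain of $\Gamma_i$.

Then $a=i[b]$. Put $C=\bfG_{i+1}^*[b,\Gamma^+]$ and $A'=\mu Y_{i+1}.(Y_i+N_i(C))$. Apply the induction hypothesis to $\bfG_{i+1}^*$ with $\tau=\nu_i$. The new hypothesis holds because $\nu_{i+1}^{\,\omega}\geq\nu_{i+1}$. The values of $\Gamma^+$ satisfy the required bound, as in Case 4. We obtain $o(C)<\nu_{i+1}^{\,\omega}$ and $K_io(C)<\nu_i$. Therefore
$$o(A')=\thet_i(\Omega_i\oplus o(C))<\nu_i .$$
Part 3 follows as in Case 4, since for $j<i$ the atom $\bfG_{j+1}$ is not exposed in $\bfG_{i+1}^*$.

\halfblankline

{\bf Case 6.} $a$ is in the domain of $\Gamma_i$.

Let $C=\Gamma_i(a)$. The construction in Case 4 would give $\mu Y_{i+1}.(C+N_i(\bfG_{i+1}^*))$. Since $C$ has level less than $i$, we can unfold the atoms outside $C$ and lower by 1 the index of each variable bound outside $C$. This does not change the meaning, and the result is $F_i(C)$. Put $A'=F_i(C)$. Its level is $i-1$, so $o(A')<\Omega_i<\nu_i$.

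For part 3, let $\eta_m=o(F_m(Y_{m-1}))$ for $2\leq m\leq n+1$. Thus
$$\eta_{n+1}=\Omega_n,\qquad \eta_m=\thet_{m-1}(\Omega_{m-1}\oplus\eta_{m+1}^{\,\omega}).$$
By downward induction, $K_j\eta_m=\emptyset$ for $j<m-1$, and $\eta_m<\nu_{m-1}$. Hence
$$o(A')=\thet_{i-1}\gamma,\quad\mbox{ where }\ \gamma=o(C)\oplus\eta_{i+1}^{\,\omega}<\nu_i,$$
and $K_j\gamma=K_jo(C)$ for $j<i$.

Part 3 is vacuous for $j\geq i$. For $j<i-1$, we have $K_jo(A')=K_jo(C)<\tau$. For $j=i-1$, the new hypothesis gives $\gamma<\nu_i\leq\beta$. Also $K_j\gamma<\tau$, so $o(A')<\tau$.
\qed

\section{Reducing $\thet$-Terms to Double Trees}
\label{slow}

This section gives the lower bound for Theorem B. The left-to-right ordering of trees plays no role in it. The argument follows the usual pattern for such bounds (compare [\ref{rsi}] and [\ref{rrw}]).

A {\bf gap embedding} of a tree $t$ into a tree $s$ is an injection $h$ which preserves labels, $\leq_1$ and infima, and which satisfies Friedman's strong gap condition. That is, for every node $y$, the nodes strictly between the image of the parent of $y$ and $h(y)$ have labels at least that of $y$. When $y$ is the root, this is required of all nodes below $h(y)$. We write $t\trianglelefteq s$ if a gap embedding exists. Two facts follow directly from the definition.
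\begin{itemize}
\item $h$ sends visible nodes to visible nodes, and it gap embeds the subtree at $y$ into the subtree at $h(y)$.
\item If $h$ sends root to root, it gap embeds the immediate subtrees of $t$ into distinct immediate subtrees of $s$.
\end{itemize}

Suppose $\nu$ is critical and $\beta<\nu^\omega$. Write $\beta=\nu^{r-1}c_1+\cdots+\nu^0c_r$ with all $c_k<\nu$, where $r\geq4$ is as small as possible. The {\bf $\nu$-list} of $\beta$ is $(\delta_1,\ldots,\delta_r)$, where $\delta_k=c_1+\cdots+c_k$. If $K_j\nu=\emptyset$, then $K_j\beta=\bigcup_kK_j\delta_k$.

\begin{lem}
\label{llist}
Let $(\delta_k)$ and $(\delta'_k)$ be the $\nu$-lists of $\beta$ and $\beta'$. If there is an injection $\pi$ with $\delta_k\leq\delta'_{\pi(k)}$ for all $k$, then $\beta\leq\beta'$.
\end{lem}
{\bf Proof.}
If the second list is longer, then $\beta<\beta'$ by the choice of the lengths. Otherwise $\pi$ is a permutation. Both lists are weakly increasing, so $\delta_k\leq\delta'_k$ for all $k$. At the first place where the coefficients differ, this gives $c_k<c'_k$.
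\qed

\blankline

For $i\leq n+1$, let $S_i$ be the set of $\alpha<\nu_i$ such that $K_j\alpha<\nu_j$ for all $j<i$. Then $S_i\subseteq S_{i+1}$, and every $\alpha\in S_{i+1}$ below $\Omega_{i+1}$ belongs to $S_i$. In particular $S_{n+1}=S_n$. If $\thet_i\beta\in S_i$ with $i\leq n$, then $\beta<\nu_{i+1}^{\,\omega}$, and the entries of the $\nu_{i+1}$-list of $\beta$ lie in $S_{i+1}$.

\begin{dfn}
For $i\leq n$ and $\alpha\in S_i$, we define a graded tree $\sfT_i(\alpha)$ with root label $i$. Read $\sfT_{n+1}$ as $\sfT_n$. Let $z_i$ be the chain with labels $i,i+1,\ldots,n$, and let $z_{n+1}$ be empty.
\begin{enumerate}
\item $\sfT_i(0)=z_i$.
\item If $0<\alpha<\Omega_i$, then $\sfT_i(\alpha)=i[z_{i+1}\,\sfT_{i-1}(\alpha)]$.
\item Otherwise $\sfT_i(\alpha)=i[\sfT_{i+1}(\delta_1)\cdots\sfT_{i+1}(\delta_r)]$, where $(\delta_1,\ldots,\delta_r)$ is
\begin{enumerate}
\item $(0,0)$, if $\alpha=\Omega_i$;
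\item $(\delta,\gamma)$, if $\alpha=\gamma\oplus\delta$ has at least two summands and $\delta$ is the last;
\item $(0,0,\gamma)$, if $\alpha=\omega^\gamma>\gamma$;
\item the $\nu_{i+1}$-list of $\beta$, if $\alpha=\thet_i\beta$.
\end{enumerate}
\end{enumerate}
\end{dfn}

The recursion is on the length of $\alpha$, and then on $i$. In clause 3, we have $K_j\alpha=\bigcup_kK_j\delta_k$ for $j<i$. Except in 3(d), this also holds for $j=i$.

By construction, the subtree at any node with label $j$ is some $\sfT_j(\xi)$. We call $\xi$ the {\bf value} of the node.

\begin{lem}
\label{lvis}
Assume $\alpha\in S_i$ and $j\leq i\leq n$.
\begin{enumerate}
\item Every visible node of $\sfT_i(\alpha)$ with label $i$, other than the root, has value less than $\alpha$.
\item For $\tau=\thet_j\beta$, we have $K_j\alpha<\tau$ iff all visible nodes of $\sfT_i(\alpha)$ with label $j$ have values less than $\tau$.
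\end{enumerate}
\end{lem}
{\bf Proof.}
We use induction on the size of the tree. Part 1 is vacuous in clauses 1 and 2. In 3(a)--(c), we have $\delta_k<\alpha<\Omega_{i+1}$. So a visible node with label $i$ in $\sfT_{i+1}(\delta_k)$ lies in a copy of $\sfT_i(\delta_k)$, and its value is at most $\delta_k$. In 3(d), we have $K_i\delta_k<\alpha$. Apply part 2 to $\sfT_{i+1}(\delta_k)$ with $\tau=\alpha$.

For $j=i$, part 2 follows from part 1, since $K_i\alpha<\tau$ iff $\alpha<\tau$. For $j<i$, it is vacuous in clause 1. In the other clauses it follows from the induction hypothesis for the immediate subtrees.
\qed

\begin{lem}
\label{lgap}
If $i\leq n$, $\alpha,\alpha'\in S_i$ and $\sfT_i(\alpha)\trianglelefteq\sfT_i(\alpha')$, then $\alpha\leq\alpha'$.
\end{lem}
{\bf Proof.}
We use induction on the sum of the sizes of the trees. Let $h$ be a gap embedding. By the induction hypothesis and part 1 of Lemma \ref{lvis}:
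\begin{itemize}
\item[$(\dagger)$] a visible node with label $i$ which is not sent to the root has value less than $\alpha'$.
\end{itemize}
So we may assume that $h$ sends root to root. We may also assume $\alpha\neq0$.

Suppose $\alpha<\Omega_i$. If $\alpha'\geq\Omega_i$, we are done. Otherwise $\alpha'\neq0$, because the label $i-1$ must occur in $\sfT_i(\alpha')$. Then $\sfT_{i-1}(\alpha)\trianglelefteq\sfT_{i-1}(\alpha')$, and the induction hypothesis applies.

Now suppose $\alpha$ falls under clause 3, with list $(\delta_1,\ldots,\delta_r)$. The root of $\sfT_i(\alpha)$ has at least two children with labels at least $i$. Hence the same is true of $\sfT_i(\alpha')$, and $\alpha'$ also falls under clause 3. Let its list be $(\delta'_1,\ldots,\delta'_{r'})$. By the induction hypothesis, there is an injection $\pi$ with $\delta_k\leq\delta'_{\pi(k)}$. Since $\alpha'\geq\Omega_i$, we may assume that $\alpha$ does not fall under 3(a).

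\halfblankline

{\bf Case 1.} $r'=2$.

Then $r=2$ and $\alpha=\delta_1\oplus\delta_2\leq\delta'_1\oplus\delta'_2\leq\alpha'$.

\halfblankline

{\bf Case 2.} $r'=3$.

Then $\alpha'=\omega^{\gamma'}>\gamma'$, and every $\delta_k$ is at most $\gamma'$. Since $\alpha$ is $\delta_1\oplus\delta_2$ or $\omega^{\delta_3}$, we have $\alpha\leq\alpha'$.

\halfblankline

{\bf Case 3.} $r'\geq4$.

Then $\alpha'=\thet_i\beta'$. By $(\dagger)$ and part 2 of Lemma \ref{lvis}, $K_i\delta_k<\alpha'$ for all $k$. If $r\leq3$, this says $K_i\alpha<\alpha'$, so $\alpha<\alpha'$. Otherwise $\alpha=\thet_i\beta$ with $K_i\beta<\alpha'$, and $\beta\leq\beta'$ by Lemma \ref{llist}. Hence $\alpha\leq\alpha'$.
\qed

\blankline

For $\beta<\nu_0^{\,\omega}$ with $\nu_0$-list $(\delta_1,\ldots,\delta_r)$, let $\bfP_\beta=\bfP(\sfT_0(\delta_1)\cdots\sfT_0(\delta_r))$, with $\leq_0$ forgotten. This is a double tree of height $n+1$.

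\begin{thm}
\label{tlow}
If some covering of $\bfP_\beta$ into $\bfP_{\beta'}$ preserves $\leq_1$-infima, then $\beta\leq\beta'$.
\end{thm}
{\bf Proof.}
Let $h$ be such a covering. Every node with label $j<n$ has a child with label $j+1$. So every node lies on a $\leq_2$-chain of size $n+2$. There are no longer chains in $\bfP_{\beta'}$. Hence $h$ preserves labels and sends root to root.

Let $y$ have label $j\geq0$, and let $p<_2y$ have label $j-1$. Then $h(p)<_2h(y)$, so all nodes $z$ with $h(p)<_1z\leq_1h(y)$ have labels at least $j$. This gives the gap condition at $y$. Consequently $h$ gap embeds the trees $\sfT_0(\delta_k)$ into distinct trees $\sfT_0(\delta'_l)$. Apply Lemmas \ref{lgap} and \ref{llist}.
\qed

\section{From WO to WQO}
\label{swo}

A {\bf reification} of $\cal Q$ into $\alpha$ is a primitive recursive map $r$ from the nonempty finite bad sequences of $\cal Q$ to the notations below $\alpha$, which decreases strictly when a sequence is extended.

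\begin{lem}
\label{lreif}
If $\cal Q$ is one of our quasiorderings and has a reification into $\alpha$, then its maximal order type is at most $\alpha$. Provably in $\RCA$, $WO(\alpha)$ implies $WQO({\cal Q})$, and $PRWO(\alpha)$ implies both $PRWQO({\cal Q})$ and $LWQO({\cal Q})$.
\end{lem}
{\bf Proof.}
Only the last assertion needs an argument. Suppose $LWQO({\cal Q})$ fails for $c$. Represent each structure on an initial segment of the natural numbers. The bad sequences of length $k+1$ which respect the bound $c(i+1)$ then form a nonempty finite set. Let $\alpha_k$ be the largest value of $r$ on this set. Deleting the last member of a sequence shows that $\alpha_{k+1}<\alpha_k$. The sequence $(\alpha_k)$ is primitive recursive.
\qed

\begin{thm}
\label{treif}
{\bf (RCA$_0$)} Uniformly in $n$, there are reifications
\begin{enumerate}
\item of $DTC^<(n+1)$ and $DTC(n+1)$ into $\kappa_n$;
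\item of $DTC^<$ and $DTC$ into $\kappa_\omega$;
\item of $DTE^<(n+1)$ and $DTE(n+1)$ into $\nu_0^{\,\omega}$.
\end{enumerate}
\end{thm}
{\bf Proof.}
A bad sequence of double trees stays bad when each member is given an ordering $\leq_0$. So it suffices to treat the ordered versions.

For part 1, Lemma \ref{lfor} turns a bad sequence into a $\leq_c$-bad sequence $f_0,\ldots,f_k$ of sequences from ${\cal T}_0$. Let $A$ be the type given by Theorem \ref{tcov} for $f_0$. Then $\sigma=(f_1,\ldots,f_k)$ is a bad sequence in $\sem A$. The type $A_\sigma$ from Corollary \ref{cres} has level 0, and its variables are among $Y_1,\ldots,Y_n$. So $o(A_\sigma)$ is a term of order 0 in $\Theta_n$. Assign the value $\overline{o(A_\sigma)}$, which is below $D_0D_{n+1}0$ by Lemma \ref{ltrans}.

For part 2, we use an observation from Section 5 of [\ref{rca17}]. If the first member of a bad sequence has $m$ nodes, it can be covered, in $\leq_0$-order, into any $\leq_2$-chain of size $m$. So the later members lie in $DTC^<(m+1)$. Assign $D_0D_{m+1}0$ to the sequence of length 1. For longer sequences, apply part 1 to the later members.

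Part 3 follows from Lemma \ref{lfor}, Lemma \ref{latom} and (\ref{eGzero}).
\qed

\blankline

\noindent{\bf Proof of Theorem A.}
Theorem \ref{treif} and Lemma \ref{lreif} give the upper bounds and the implications from $WO$ to $WQO$.

For the converse, we quote Corollary 3.12 and Lemmas 4.2 and 4.5 of [\ref{rca17}]. They give, provably in $\RCA$, a primitive recursive map $a\mapsto{\bf Q}_a$ from $\{a\in OT:a\prec D_0D_\omega0\}$ to double trees with two properties:
\begin{itemize}
\item if there is a covering of ${\bf Q}_a$ into ${\bf Q}_b$, then $a\preceq b$;
\item if $a\prec D_0D_{n+1}0$, then ${\bf Q}_a$ has height at most $n+1$.
\end{itemize}
(For $a=0$, take the tree with one node.) This map sends descending sequences to bad sequences. They remain bad when orderings $\leq_0$ are added. This gives the lower bounds and the remaining implications.
\qed

\blankline

\noindent{\bf Proof of Theorem B.}
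Argue in the same way, using part 3 of Theorem \ref{treif} and the map $\beta\mapsto\bfP_\beta$ of Theorem \ref{tlow}.

Embeddings are coverings, so Theorem A gives $\kappa_n\leq\nu_0^{\,\omega}$. The inequality is strict because $\kappa_n$ is an $\varepsilon$-number and $\nu_0^{\,\omega}$ is not. Since $\nu_0^{\,\omega}\in\Theta_{n+1}$, Lemma \ref{ltrans} gives $\nu_0^{\,\omega}<\kappa_{n+1}$.
\qed

\blankline

Theorem \ref{tlow} assumes only a covering which preserves $\leq_1$-infima. So Theorem B holds for every class of maps between such coverings and the inf preserving embeddings. The same proofs show that $\nu_0^{\,\omega}$ is the maximal order type of Friedman's strong gap ordering on sequences from ${\cal T}_0$, with a common root adjoined. They do not determine the order type for trees which are not graded.

\section{Applications: Strength and Limits}
\label{sapp}

We use two consequences of the ordinal analysis of $\ID_n$, for $1\leq n<\omega$. They are recorded as $(*)$ and $(**)$ in Section 5 of [\ref{rca17}]. Over $\ACA$:
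\begin{itemize}
\item $WO(\kappa_n)$ is equivalent to uniform $\Pi^1_1$ reflection for $\ID_n$;
\item $PRWO(\kappa_n)$ is equivalent to uniform $\Pi^0_2$ reflection for $\ID_n$.
\end{itemize}
Theorems A and B do not depend on these facts.

\begin{thm}
{\bf (ACA$_0$)} Assume $1\leq n<\omega$, and let $\cal Q$ be $DTC(n+1)$ or $DTC^<(n+1)$.
\begin{enumerate}
\item $WQO({\cal Q})$ is equivalent to uniform $\Pi^1_1$ reflection for $\ID_n$.
\item The following are equivalent:
\begin{enumerate}
\item $PRWQO({\cal Q})$;
\item $LWQO({\cal Q})$;
\item $PRWO(\kappa_n)$;
\item uniform $\Pi^0_2$ reflection for $\ID_n$.
\end{enumerate}
\end{enumerate}
\end{thm}
{\bf Proof.}
Part 1 follows from Theorem A and the first fact above. In part 2, the second fact gives the equivalence of (c) and (d). By Theorem \ref{treif} and Lemma \ref{lreif}, (c) implies (a) and (b). For $DTC(n+1)$, each of (a) and (b) implies (c), by Theorems 4.4(5) and 4.6(3) of [\ref{rca17}]. The ordered versions of (a) and (b) imply the unordered ones.
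\qed

\blankline

The implications from (d) to (a) and (b) are the converses expected after Theorem 5.4 of [\ref{rca17}].

One might hope to reach stronger theories by adding a third tree. A {\bf triple tree} is a structure $(X,\leq_1,\leq_2,\leq_3)$ such that $(X,\leq_1,\leq_2)$ and $(X,\leq_2,\leq_3)$ are double trees. Carlson [\ref{rca16}] found that natural families of three trees are not wqo under inf preserving embeddings. For completeness, and without a claim of priority, we give an example which also works for coverings.

\begin{prop}
The triple trees with no $\leq_3$-chain of size 4 contain an infinite antichain under coverings.
\end{prop}
{\bf Proof.}
For $m\geq3$, we build a triple tree $X_m$ from the cycle on $\{1,\ldots,m\}$. It has a root, nodes $c_1,\ldots,c_m$, and two nodes $d_E,d'_E$ for each edge $E=\{i,j\}$ with $i<j$. The root is least in all three orderings. Apart from this, the orderings are generated by
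\begin{itemize}
\item $c_1<_1\cdots<_1c_m<_1d_E<_1d'_E$;
\item $c_1<_2\cdots<_2c_m$, \ $c_j<_2d_E$ \ and \ $c_i<_2d'_E$;
\item $c_j<_3d_E$ \ and \ $c_i<_3d'_E$.
\end{itemize}
The conditions for a triple tree are easily checked.

Every node lies on a $\leq_3$-chain of size 3. So a covering of $X_m$ into $X_{m'}$ sends $c$-nodes to $c$-nodes and $d$-nodes to $d$-nodes. The only pairs of distinct $d$-nodes related by $\leq_1$ are the pairs $(d_E,d'_E)$. Hence the covering induces an injective homomorphism from the $m$-cycle to the $m'$-cycle. This forces $m=m'$.
\qed

\begin{center}
REFERENCES
\end{center}

\begin{enumerate}
\item \label{rbu}
W. Buchholz, {\it A new system of proof-theoretic ordinal functions,} Annals of Pure and Applied Logic 32 (1986), pp. 195-207.
\item \label{rca16}
T. Carlson, {\it Generalizing Kruskal's theorem to pairs of cohabitating trees,} Archive for Mathematical Logic 55 (2016), pp. 37-48.
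\item \label{rca17}
T. Carlson, {\it Analysis of a Double Kruskal Theorem,} Transactions of the American Mathematical Society 369 (2017), pp. 2897-2916. Results are numbered as in arXiv:1603.01900.
\item \label{rdj}
D. H. J. de Jongh and R. Parikh, {\it Well-partial orderings and hierarchies,} Indagationes Mathematicae 39 (1977), pp. 195-207.
\item \label{rfr}
A. Freund, {\it From Kruskal's theorem to Friedman's gap condition,} arXiv:2003.02714.
\item \label{rha}
R. Hasegawa, {\it Well-ordering of algebras and Kruskal's theorem,} {\bf Logic, Language and Computation,} Lecture Notes in Computer Science 792, Springer, 1994, pp. 133-172.
\item \label{rkt}
I. K\v{r}\'{\i}\v{z} and R. Thomas, {\it Ordinal types in Ramsey theory and well-partial-ordering theory,} {\bf Mathematics of Ramsey Theory,} Springer, 1990.
\item \label{rrw}
M. Rathjen and A. Weiermann, {\it Proof-theoretic investigations on Kruskal's theorem,} Annals of Pure and Applied Logic 60 (1993), pp. 49-88.
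\item \label{rss}
K. Sch\"utte and S. G. Simpson, {\it Ein in der reinen Zahlentheorie unbeweisbarer Satz \"uber endliche Folgen von nat\"urlichen Zahlen,} Archiv f\"ur mathematische Logik und Grundlagenforschung 25 (1985), pp. 75-89.
\item \label{rsi}
S. G. Simpson, {\it Nonprovability of certain combinatorial properties of finite trees,} {\bf Harvey Friedman's Research on the Foundations of Mathematics,} North-Holland, 1985, pp. 87-117.
\item \label{ruf}
P. Uftring, {\it Maximal order types for sequences with gap condition,} arXiv:2507.21877.
\item \label{rvrw}
J. Van der Meeren, M. Rathjen and A. Weiermann, {\it An order-theoretic characterization of the Howard-Bachmann-hierarchy,} Archive for Mathematical Logic 56 (2017), pp. 79-118.
\item \label{rwi07}
G. Wilken, {\it Ordinal arithmetic based on Skolem hulling,} Annals of Pure and Applied Logic 145 (2007), pp. 130-161.
\item \label{rwi18}
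G. Wilken, {\it Pure patterns of order 2,} arXiv:1608.08421.
\end{enumerate}

\end{document}
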